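# Strong familywise error control in multi-arm multi-stage trials with all pairwise testing and binding boundaries

Claude

*Autonomous unpublished manuscript*

## Abstract

A multi-arm multi-stage trial without a control arm can compare every pair of treatments, drop inferior ones, and stop when the survivors look similar. If this last rule is binding, boundaries calibrated under the global null hypothesis need not control the familywise error rate (FWER) in the strong sense. Greenstreet, Jaki, Bedding and Mozgunov gave a finite list of sufficient checks and asked whether double triangular boundaries always give strong control. We show that, under equal allocation, their list is equivalent to a single check. We then answer their question in the negative and determine, up to absolute constants, for which numbers of arms $K$, numbers of stages $J$ and levels $\alpha$ strong control holds. It holds for every $J$ when $K$ is below a multiple of $\log(1/\alpha)$. Above a larger multiple, it fails once $J$ passes a threshold whose order we give explicitly. For fixed $\alpha$ this threshold is asymptotic to $\frac85\log K/\log\log K$, and the largest possible excess over $\alpha$ is $(\log K)^{-1/2+o(1)}$.

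## 1 Introduction

Multi-arm multi-stage (MAMS) designs study several treatments in one trial and use interim analyses to save patients and time. With a common control, boundaries computed under the global null hypothesis can control the FWER in the strong sense (Magirr et al., 2012). Some trials have no suitable control. Magaret et al. (2016) proposed comparing all pairs of treatments in such a trial in sepsis, and Whitehead et al. (2020) based these comparisons on the double triangular test (Whitehead, 1997). Burnett and Jaki (2024) developed closed testing procedures for all pairwise comparisons.

Greenstreet et al. (2025) introduced the MAMS all pairwise (MAMSAP) design. Its outer boundaries drop inferior arms, and its inner boundaries stop the trial for similarity. They proved that the global null is least favourable when the inner boundaries are non-binding. For binding boundaries this can fail, because an arm with a different effect can prevent the trial from stopping. Their Theorem 3.2 gives a sufficient condition for strong control, with one inequality for each split of the arms into two groups. They verified it numerically for double triangular boundaries with up to 8 arms and 15 stages, and asked for a general proof or a counterexample. Kojima et al. (2026) found a related effect in efficacy–toxicity monitoring, where a promising arm can raise the FWER by remaining active.

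In this work we first show that, for arbitrary boundaries and equal allocation, only the split into $K-1$ arms and one arm needs to be checked (Theorem 3.1). This is a sequential counterpart of Hayter's (1986) result on Fisher's least significant difference test. We then settle the question about double triangular boundaries. Theorem 3.6 locates the region of strong control in all three parameters up to absolute constants. The counterexamples have $K-1$ equal arms and one inferior arm. Theorem 3.8 gives the exact asymptotic threshold at a fixed level and the size of the inflation.

Section 2 recalls the motivating design. Section 3 contains the results, and Section 4 discusses their scope. Three technical proofs are given in the Supporting Information.

## 2 Motivating example

The sepsis design of Greenstreet et al. (2025) has four arms and three equally sized stages. Its outer boundaries are $(3.166,2.798,2.742)$ and its inner boundaries are $(0,1.679,2.742)$. Up to rounding, these are

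$$u_j=\frac{c(1+t_j)}{\sqrt{2t_j}},\qquad u_j^\star=\frac{c(3t_j-1)_+}{\sqrt{2t_j}},\qquad t_j=\frac j3,$$

with $c=1.939$ chosen to give an FWER of 5% under the global null. Strong control holds for this design. We ask whether the same recipe remains valid for other numbers of arms and stages and at other levels.

## 3 Methodology

### 3.1 Setting

We use the normal model with known variance and equal allocation to the $K\ge2$ arms. Analyses take place at information times $0<t_1<\dots<t_J=1$. After scaling, the cumulative response on arm $k$ is

$$X_k(t)=\psi_kt+W_k(t),$$

where the $W_k$ are independent standard Brownian motions. These paths are defined on all of $[0,1]$, whether or not an arm is dropped. The hypotheses are $H_{k,l}:\psi_k=\psi_l$. On this scale the boundaries are $b(t_j)=u_j\sqrt{2t_j}$ and $a(t_j)=u_j^\star\sqrt{2t_j}$.

At an analysis $t$, whenever two active arms satisfy $X_k(t)-X_l(t)>b(t)$, the hypothesis $H_{k,l}$ is rejected and arm $l$ is dropped. The trial then stops if the range of the surviving arms is less than $a(t)$. An *error* is the rejection of a true hypothesis, and $F(\psi)$ is its probability, the FWER.

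We say that a pair $(k,l)$ *crosses* at an analysis $t$ if $|W_k(t)-W_l(t)|>b(t)$. For fixed boundaries, define:

- $N_n$, the probability that some pair among $n$ arms crosses at some analysis, with $N_1=0$. This is the non-binding FWER of $n$ equal arms.
- $B_n$, the binding FWER of $n$ equal arms.

Under the global null, an error occurs exactly when some pair crosses and the range was at least $a$ at every earlier analysis. Hence an error in the trial run on a subset of the arms implies an error in the full trial.

Besides standard facts about Brownian motion, we use three inequalities.

**(BL)** *Geometric Brascamp–Lieb inequality* (Barthe, 1998; Bennett et al., 2008). Let $\xi$ be a standard Gaussian vector. Let $P_i$ be orthogonal projections and $w_i>0$ weights with $\sum w_iP_i=I$. If each event $E_i$ is determined by $P_i\xi$, then $P(\bigcap E_i)\le\prod P(E_i)^{w_i}$.

**(GC)** *Gaussian correlation inequality* (Royen, 2014). Under a centred Gaussian law, symmetric convex sets satisfy $P(E\cap E')\ge P(E)P(E')$.

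**(CM)** *Cameron–Martin bound.* If $S$ is a symmetric Borel set of paths and $f$ is piecewise linear with $f(0)=0$, then $P(W-f\in S)\ge\exp(-\frac12\int_0^1f'^2)\,P(W\in S)$.

### 3.2 FWER for general binding boundaries

**Theorem 3.1.** *For any analysis times and boundaries, $(1-N_n)^{1/(n-1)}$ is non-increasing in $n\ge2$. If $\psi$ takes exactly $g$ distinct values, then $F(\psi)\le N_{K-g+1}$. In particular,*

$$\sup_\psi F(\psi)\le\max\{B_K,N_{K-1}\}.$$

*Proof.* Put $p_n=1-N_n$ and let $n\ge3$. Let $H=\{x\in\mathbb R^n:\sum x_k=0\}$. The standardised stagewise increments of the $W_k$, projected onto $H\otimes\mathbb R^J$, form a standard Gaussian vector.

With $v_k=e_k-\mathbf 1/n$, the projection of $H$ onto the contrasts not involving arm $k$ is $P_k=I-\frac n{n-1}v_kv_k^\top$. Since $\sum v_kv_k^\top=I$ on $H$,

$$\sum_{k=1}^nP_k=\frac{n(n-2)}{n-1}I. \tag{3.1}$$

Apply (BL) with the projections $P_k\otimes I$ to the events that no pair avoiding arm $k$ crosses. This gives $p_n\le p_{n-1}^{(n-1)/(n-2)}$, which is the first claim.

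Now let the groups of equal effects have sizes $n_1,\dots,n_g$, and put $n=K-g+1$. The case $n=1$ is trivial. Otherwise $n_h\le n$ and $\sum(n_h-1)=n-1$. An error requires a crossing within a group, and the groups are independent. Hence

$$1-F(\psi)\ge\prod_hp_{n_h}\ge\prod_hp_n^{(n_h-1)/(n-1)}=p_n.$$

Finally, $N_n$ is non-decreasing in $n$. ∎

The proof shows that $p_mp_{K-m}\ge p_{K-1}$ for $1\le m<K$. So, under equal allocation, the conditions in Theorem 3.2 of Greenstreet et al. (2025) are together equivalent to the single condition $N_{K-1}\le B_K$. If it fails, calibrating $\max\{B_K,N_{K-1}\}=\alpha$ gives strong control, and is no more conservative than calibrating $N_K=\alpha$.

For $K\ge3$, the theorem and the inequality $(1-N)^{-x}\ge1+xN$ also give

$$N_K-N_{K-1}\ge\frac{N_K(1-N_K)}{K-1}. \tag{3.2}$$

**Example 3.1.** For the motivating design, Greenstreet et al. (2025) report $p_3=0.972$ and $p_2^2=0.979$. Only the first value is needed, since $N_3=0.028\le0.05$. ∎

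### 3.3 FWER for double triangular boundaries

From now on,

$$t_j=j/J,\qquad b(t)=c(1+t),\qquad a(t)=c(3t-1)_+,$$

and $c$ is chosen so that $B_K=\alpha\in(0,1/2]$. *Strong control* means that $F(\psi)\le\alpha$ for all $\psi$. With $\bar\Phi$ the standard normal tail, write

$$A=\log(1/\alpha),\qquad\lambda=K\bar\Phi(c),\qquad\Pi=K^2e^{-c^2}.$$

The symbols $C$ and $\delta$ denote large and small positive absolute constants, which may change from line to line. "Large" means larger than a suitable absolute constant.

We use repeatedly that $\bar\Phi(x)e^{x^2/2}$ is decreasing, and is of order $1/x$ for $x\ge1$. The standardised half-boundaries are $c\beta(t)$ and, for $t>1/3$, $c\iota(t)$, where

$$\beta(t)=\frac{1+t}{2\sqrt t},\qquad\iota(t)=\frac{3t-1}{2\sqrt t},\qquad\beta(t)^2=1+\frac{(1-t)^2}{4t},\qquad\iota(t)^2=\beta(t)^2-2(1-t).$$

The function $\iota$ is increasing.

**Lemma 3.2.** *We have $N_2\le2e^{-c^2}$, $\alpha\le N_K\le\Pi$ and $\lambda\le C\sqrt\alpha$. If $K/\alpha$ is large, then*

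$$\tfrac12\log(K/\alpha)\le c^2\le2\log K+A,\qquad\lambda\asymp\sqrt\Pi/c.$$

*Proof.* A Brownian motion with variance parameter 2 ever meets the line $c(1+t)$ with probability $e^{-c^2}$. This gives the bounds on $N_2$ and $N_K$.

Let $q$ be the probability that $W(1)>c$ and $W(t)\ge a(t)/2$ for all $t\in(1/3,1]$. Suppose $c\ge1$. Given $W(1)>c+1/c$, the Brownian bridge meets the line $c(3t-1)/2$ with probability at most $e^{-1}$. So $q\ge\delta\bar\Phi(c)$. The same bound holds for $c<1$, since $q$ decreases in $c$.

Take two disjoint sets of $\lfloor K/2\rfloor$ arms. An error occurs if one arm in the first set has this property and one in the second has its mirror image. Thus $\alpha\ge(1-e^{-\delta\lambda})^2$, and so $\lambda\le C\sqrt\alpha$. The remaining claims follow from these bounds and the normal tail estimate. ∎

#### 3.3.1 Conditions for strong control

Fix two arms $k,l$ and put $D=W_k-W_l$. Call an analysis $\rho$ *critical* if $|D(\rho)|<a(\rho)$ and the pair crosses at a later analysis. Let $G$ be the maximum of $b(\rho)-|D(\rho)|$ over the critical analyses, with $G=0$ if there is none. A critical analysis $\rho$ forces $G>2c(1-\rho)\ge2c/J$.

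For a third arm $i$, let $T_{kli}$ be the event that, at some critical analysis, $W_i$ does not lie between $W_k$ and $W_l$.

**Lemma 3.3.** *For large $c$, every $J$ and every $x\ge0$:*

*(a) $P(G>x)\le Cc^{-1}\exp\{-c^2-\frac c{16}\max(x,2c/J)\}$;*

*(b) $B_2\ge\delta e^{-c^2}\min(1,J/c^2)$;*

*(c) $EG\le Cc^{-2}e^{-c^2/(32J)}B_2$;*

*(d) $P(T_{kli})\le Ce^{-c^2-c^2/48}$.*

The proof is in Section S1. It yields the first of two sufficient conditions.

**Proposition 3.4.** *There is an absolute constant $\delta_0>0$ such that strong control holds in each of the following cases.*

*(a) $c$ is large and $K\le\delta_0c^2e^{c^2/(300J)}$.*

*(b) $K\ge4$, $2\le J\le K/\alpha$ and $K\bar\Phi\big(c\,\iota(1-1/J)\big)\ge3\log(K/\alpha)$.*

*In case (b) we have $N_{K-1}\le\alpha$. The same is true when $J=1$.*

*Proof.* (a) Let $R_{kl}$ be the event that the two-arm trial run on $W_k,W_l$ rejects. It has probability $B_2$, and it implies an error under the global null.

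If two such events share an arm, (BL) and (3.1) with $n=3$ bound the probability of their intersection by $B_2^{4/3}$. Otherwise they are independent. By the Bonferroni inequality,

$$B_K\ge\binom K2B_2-CK^4e^{-4c^2/3}. \tag{3.3}$$

Let $\psi$ be non-constant, with groups of sizes $n_h$, and take $k,l$ in group $h$. Suppose that $H_{k,l}$ is rejected but $R_{kl}$ does not occur. Then the first critical analysis $\rho$ precedes the rejection. Both arms survive $\rho$, and the trial continues. Hence some surviving arm $i$ has $X_i(\rho)$ outside the interval between $X_k(\rho)$ and $X_l(\rho)$, but within $b(\rho)$ of both.

If $i$ is in group $h$, then $T_{kli}$ occurs. Otherwise, condition on $W_k$ and $W_l$, which determine $\rho$. The variable $X_i(\rho)$ must lie in one of two intervals, each of length at most $G$. It is normal with variance $\rho>1/3$, so its density is below 1. Therefore

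$$F(\psi)\le\sum_h\binom{n_h}2\{B_2+2(K-n_h)EG\}+CK^3e^{-c^2-c^2/48}.$$

Since $\binom K2-\sum\binom{n_h}2=\frac12\sum n_h(K-n_h)$, subtracting from (3.3) gives

$$B_K-F(\psi)\ge\sum_hn_h(K-n_h)\left(\tfrac12B_2-K\,EG\right)-CK^4e^{-c^2-c^2/48}.$$

For small $\delta_0$, Lemma 3.3(c) gives $K\,EG\le B_2/4$. The sum is then at least $B_2/2\ge\delta c^{-2}e^{-c^2}$. It exceeds the last term for large $c$, because $K^4\le c^8e^{c^2/75}$.

(b) If the range at time $t$ is less than $a(t)$, then the maximum is below $a(t)/2$ or the minimum is above $-a(t)/2$. Summing over the interim analyses,

$$N_K-B_K\le2J\exp\{-K\bar\Phi(c\,\iota(1-1/J))\}\le2(\alpha/K)^2\le\frac\alpha{4K}.$$

So $\alpha\le N_K\le3/4$, and (3.2) gives $N_{K-1}\le N_K-\alpha/(4K)\le B_K$. If $J=1$, then $N_{K-1}\le N_K=B_K$. In both cases Theorem 3.1 applies. ∎

#### 3.3.2 Configurations that inflate the FWER

Let $\psi^{(m)}$ give effect $0$ to $K-m$ *main* arms and effect $-c$ to $m$ *extra* arms. Suppose a main arm approaches a crossing along the line $ct$. Its distance from the mean path of an extra arm is then $2ct$, which lies between $a(t)$ and $b(t)$. The extra arm can therefore keep the trial running without being dropped.

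Let $\sigma$ be the smallest multiple of $1/J$ that is at least $c^{-2}$, and put $\kappa=c^2\sigma$. Then

$$1\le\kappa\le1+c^2/J. \tag{3.4}$$

**Proposition 3.5.** *Let $c$ be large, $K\ge6$, $\sigma\le1/4$ and $1\le m\le\min(c,K/3)$. Then*

$$F(\psi^{(m)})-\alpha\ge\Pi\left\{Q-Cm\left(K^{-1}+e^{-c^2/48}\right)\right\}, \tag{3.5}$$

*where*

$$Q=\delta mc^{-3}(1-N_K)\exp(-2\kappa-C\lambda e^\kappa). \tag{3.6}$$

*If $m=1$ and $K\le e^{c^2/100}$, one may instead take*

$$Q=\delta c^{-2}e^{-3\kappa}. \tag{3.7}$$

*Proof.* Run the trial under the global null and under $\psi^{(m)}$ with the same paths $W_i$. Section S2 shows that, with probability at least $\Pi Q$, the second trial makes an error and the first does not. It remains to bound the probability of the reverse.

Some pair involving an extra arm crosses with probability at most $2mKe^{-c^2}$. Exclude this event. Suppose that the null trial first errs at analysis $t$, on a pair $(k,l)$ of main arms, and that the second trial makes no error.

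No main arm is dropped in the second trial. Being dropped by a main arm would be an error. Being dropped by an extra arm $i$ would require a crossing, since $X_i\le W_i$. So the second trial stopped at an analysis $\rho<t$, where the main arms had range less than $a(\rho)$.

The null trial continued at $\rho$. Hence some extra arm $i$ has $W_i(\rho)$ outside the range of the main arms, and $T_{kli}$ occurs. By Lemma 3.3(d), the union of these events has probability at most $CmK^2e^{-c^2-c^2/48}$. ∎

#### 3.3.3 The region of strong control

For $K\ge3$ with $K>A$, define

$$\Theta=\min\{\log(K/A),\;A+\log\log K\},\qquad J^\star=\frac{\log(K/\alpha)}\Theta.$$

**Theorem 3.6.** *There are absolute constants $0<\gamma<\Gamma$ such that the following hold for all $\alpha\in(0,1/2]$, $K\ge2$ and $J\ge1$.*

*(i) If $K\le\gamma\log(1/\alpha)$, strong control holds, whatever the value of $J$.*

*(ii) If $K\ge\Gamma\log(1/\alpha)$ and $J\le\gamma J^\star$, strong control holds.*

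*(iii) If $K\ge\Gamma\log(1/\alpha)$ and $J\ge\Gamma J^\star$, strong control fails, and $F(0,\dots,0,-c)>\alpha$.*

*Proof.* (i) For small $\gamma$, the value $A\ge2/\gamma$ is large. By Lemma 3.2, $c$ is large and $K\le2\gamma c^2$. So Proposition 3.4(a) applies.

In (ii) and (iii), a large $\Gamma$ makes $K$, $c$ and $\Theta$ large. Lemma 3.2 gives $\frac12\log(K/\alpha)\le c^2\le2\log(K/\alpha)$. Also $\Theta\le\log(K/\alpha)\le2c^2$.

(ii) Here $c^2/J\ge\Theta/(2\gamma)$, and we take $\gamma\le1/1200$. If $\Theta=\log(K/A)$, then

$$K=Ae^\Theta\le2c^2e^\Theta\le\delta_0c^2e^{2\Theta}\le\delta_0c^2e^{c^2/(300J)},$$

and Proposition 3.4(a) applies.

Otherwise $e^\Theta=(\log K)/\alpha$, so that $\log(K/\alpha)\le2e^\Theta$ and $\lambda\ge\delta\sqrt\alpha/c\ge\delta e^{-\Theta}$. We may assume that $J\ge2$. Then $1-\iota(1-1/J)^2\ge1/J$, and

$$K\bar\Phi(c\,\iota(1-1/J))\ge\lambda e^{c^2/(2J)}\ge\delta e^{2\Theta}\ge3\log(K/\alpha).$$

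Since $J\le\log(K/\alpha)$, Proposition 3.4(b) applies.

(iii) Here $c^2/J\le2\Theta/\Gamma$. For large $\Gamma$, (3.4) gives $\kappa\le\Theta/1000\le c^2/500$, so $\sigma\le1/4$. We apply Proposition 3.5 with $m=1$.

Suppose first that $K\le e^{c^2/100}$. By (3.5) and (3.7), it suffices that $K/c^2>Ce^{3\kappa}$. This holds because

$$\frac K{c^2}\ge\frac K{2\log K+A}\ge\delta\min(\sqrt K,K/A)\ge\delta e^{\Theta/2}.$$

Suppose next that $K>e^{c^2/100}$. No pair crosses if every arm satisfies $|W_i|\le b/2$ throughout. Hence

$$1-N_K\ge(1-2e^{-c^2/2})^K\ge e^{-C\lambda c}\ge e^{-Cc}.$$

Also $\lambda e^\kappa\le C\sqrt\alpha\,(\alpha^{-1}\log K)^{1/1000}\le Cc$ and $2\kappa\le c^2/250$. So (3.6) gives $Q\ge e^{-c^2/200}$ for large $c$. The term subtracted from $Q$ in (3.5) is at most $Ce^{-c^2/100}$, which is smaller. ∎

The smallest number of arms that admits a counterexample at level $\alpha$ is therefore of order $\log(1/\alpha)$. Counterexamples need not have a growing number of stages: if $\alpha=1/K$, then $J^\star\to2$, so a bounded number of stages suffices.

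#### 3.3.4 The exact threshold at a fixed level

Fix $\alpha\in(0,1/2]$, let $K\to\infty$ and write $\ell=\log K$. Constants may now depend on $\alpha$. All $o(1)$ terms are uniform in $J$ over the stated ranges. Lemma 3.2 gives $c^2=(2+o(1))\ell$, but the exact threshold requires a finer calibration.

**Lemma 3.7.** *For all $J$, $\lambda\ge\ell^{-1/4-o(1)}$. For $J\ge\ell/\log\ell$,*

$$\lambda=\ell^{-1/4+o(1)}\qquad\text{and}\qquad N_K-\alpha\le\ell^{-1/2+o(1)}.$$

The proof is in Section S3.

**Theorem 3.8.** *Fix $\alpha\in(0,1/2]$ and $\varepsilon\in(0,1)$. For all sufficiently large $K$:*

*(i) if $J\le(\frac85-\varepsilon)\log K/\log\log K$, then $N_{K-1}\le\alpha$ and strong control holds;*

*(ii) if $J\ge(\frac85+\varepsilon)\log K/\log\log K$, then $F(0,\dots,0,-c)>\alpha$.*

*Moreover,*

$$\sup_\psi F(\psi)-\alpha\le(\log K)^{-1/2+o(1)}$$

*uniformly in $J$, with equality uniformly in $J\ge\log K$.*

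*Proof.* Below, $\varepsilon'>0$ depends only on $\varepsilon$.

(i) We may assume that $J\ge2$. Put $s=\log\ell/\{(\frac85-\varepsilon)\ell\}\le1/J$. Since $\iota$ is increasing and $1-\iota(1-s)^2=2s(1+o(1))$,

$$K\bar\Phi(c\,\iota(1-1/J))\ge\lambda e^{c^2s(1+o(1))}\ge\ell^{-1/4-o(1)}\,\ell^{5/4+\varepsilon'}.$$

This eventually exceeds $3\log(K/\alpha)$, so Proposition 3.4(b) applies.

(ii) By (3.4), $\kappa\le(\frac54-\varepsilon')\log\ell$. Lemma 3.7 gives $\lambda e^\kappa=o(\ell)$ and $1-N_K\ge1/4$. So (3.6) with $m=1$ gives $Q\ge K^{-o(1)}$. The term subtracted in (3.5) is at most $K^{-1/25}$.

For the last statement, the excess is zero when $J<\ell/\log\ell$, by (i). Otherwise it is at most $N_K-\alpha$, by Theorem 3.1, and Lemma 3.7 gives the upper bound.

If $J\ge\ell$, then $\kappa\le4$. Taking $m=\lfloor c\rfloor$ in (3.5) and (3.6) gives

$$F(\psi^{(m)})-\alpha\ge\delta\Pi c^{-2}\asymp\lambda^2=\ell^{-1/2+o(1)}.\qquad∎$$

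At a fixed level, then, the single check of Theorem 3.1 is asymptotically exact. It passes below the threshold, and above the threshold strong control itself fails.

## 4 Discussion

Binding double triangular boundaries calibrated under the global null do not always control the FWER in the strong sense. Counterexamples exist at every level $\alpha\le1/2$, and one inferior arm is enough to produce them. Theorem 3.6 describes where they occur up to absolute constants, and Theorem 3.8 gives the exact leading constant at a fixed level.

We have not computed $\gamma$ and $\Gamma$, and our proofs produce counterexamples only for very large $K$. They do not conflict with the numerical checks of Greenstreet et al. (2025), and they do not identify the smallest counterexample at the 5% level. For a particular design, Theorem 3.1 is the relevant tool: one further probability, $N_{K-1}$, either certifies the boundaries or shows how to adjust them. All the results assume equal allocation and known variance, and unequal allocation is left for future work.

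## References

Anderson, T. W. (1960). A modification of the sequential probability ratio test to reduce the sample size. *Annals of Mathematical Statistics* 31, 165–197.

Barthe, F. (1998). On a reverse form of the Brascamp–Lieb inequality. *Inventiones Mathematicae* 134, 335–361.

Bennett, J., Carbery, A., Christ, M. and Tao, T. (2008). The Brascamp–Lieb inequalities: finiteness, structure and extremals. *Geometric and Functional Analysis* 17, 1343–1415.

Burnett, T. and Jaki, T. (2024). Making all pairwise comparisons in multi-arm clinical trials without control treatment. arXiv:2410.20908.

Greenstreet, P., Jaki, T., Bedding, A. and Mozgunov, P. (2025). A multi-arm multi-stage design for trials with all pairwise testing. arXiv:2502.07013.

Hayter, A. J. (1986). The maximum familywise error rate of Fisher's least significant difference test. *Journal of the American Statistical Association* 81, 1000–1004.

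Kojima, M., Sunami, H. and Takeda, K. (2026). Finite-boundary reduction and exact verification of strong familywise error in active-count-coupled multi-arm efficacy–toxicity monitoring. arXiv:2609.06886.

Magaret, A. et al. (2016). Design of a multi-arm randomized clinical trial with no control arm. *Contemporary Clinical Trials* 46, 12–17.

Magirr, D., Jaki, T. and Whitehead, J. (2012). A generalized Dunnett test for multi-arm multi-stage clinical studies with treatment selection. *Biometrika* 99, 494–501.

Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. *Far East Journal of Theoretical Statistics* 48, 139–145.

Whitehead, J. (1997). *The Design and Analysis of Sequential Clinical Trials*, revised 2nd edition. Wiley.

Whitehead, J., Desai, Y. and Jaki, T. (2020). Estimation of treatment effects following a sequential trial of multiple treatments. *Statistics in Medicine* 39, 1593–1609.

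# Supporting Information

## S1 Proof of Lemma 3.3

The change of measure and time change used for (a) are classical tools for linear boundaries; see Anderson (1960).

**(a)** Since $G>0$ implies $G>2c/J$, it suffices to prove that $P(G>x)\le Cc^{-1}e^{-c^2-cx/16}$ for all $x\ge0$. At the cost of a factor 2, suppose that the later crossing is upwards.

At a critical analysis attaining $G$,

$$b(\rho)-D(\rho)>\max\{x,2c(1-\rho)\}\ge x/4+\tfrac32c(1-\rho).$$

So $Y(t)=D(t)-2ct$ first meets the line $-c(1-t)/2-x/4$, and subsequently meets the line $c(1-t)$ at a stopping time $\tau<1$.

Let $\tilde P$ give $D$ the drift $2c$, so that $Y$ has no drift. The likelihood ratio $d\tilde P/dP$ at time $\tau$ is $\exp\{cD(\tau)-c^2\tau\}=e^{c^2}$. The probability of the two hits is therefore $e^{-c^2}$ times their $\tilde P$-probability.

Under $\tilde P$, given $Y(1)=y$, we can write

$$\frac{Y(t)}{1-t}=yv+\sqrt2\,\tilde W(v),\qquad v=\frac t{1-t},$$

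with $\tilde W$ a standard Brownian motion. The first hit requires $(y+x/4)v+\sqrt2\tilde W(v)\le-c/2$ for some $v$. This has probability at most $e^{-c(y+x/4)_+/2}$. The process $yv+\sqrt2\tilde W(v)$ must then rise from a negative value to $c$, which has conditional probability at most $e^{-cy_-}$.

The density of $Y(1)$ is below 1, and

$$\int_{\mathbb R}e^{-\frac c2\{(y+x/4)_++y_-\}}\,dy=\left(\frac x4+\frac4c\right)e^{-cx/8}\le Cc^{-1}e^{-cx/16}.$$

This proves (a).

**(b)** For $0<t<t'\le1$, the correlation of $W(t)$ and $W(t')$ is $\varrho=\sqrt{t/t'}\le1-(t'-t)/2$. Considering the sum of the two standardised values gives, for $x>0$,

$$P\{W(t)>x\sqrt t,\;W(t')>x\sqrt{t'}\}\le\bar\Phi\!\left(x\sqrt{2/(1+\varrho)}\right)\le\bar\Phi(x)e^{-x^2(t'-t)/8}. \tag{S.1}$$

There are $n\ge J/c$ analyses in $[1-1/c,1]$. At each of them, the event $D(t)>b(t)$ has probability $\bar\Phi(\sqrt2c\beta(t))\asymp e^{-c^2}/c$. Let $Z$ count these events.

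By (S.1) with $x=\sqrt2c$, we have $EZ^2\le C(1+J/c^2)EZ$. Hence

$$N_2\ge\frac{(EZ)^2}{EZ^2}\ge\delta e^{-c^2}\min(1,J/c^2).$$

By (a),

$$N_2-B_2\le P(G>0)\le Cc^{-1}e^{-c^2-c^2/(8J)}\le CN_2/c.$$

This proves (b) for large $c$.

**(c)** Integrating (a) gives $EG\le Cc^{-2}e^{-c^2-c^2/(16J)}$. By (b), $e^{-c^2-c^2/(32J)}\le CB_2$.

**(d)** If $G\le c/2$, then $|D(\rho)|\ge c/2$ at every critical analysis. In that case $T_{kli}$ requires the pair to cross, and also

$$\sup_{t\le1}\left|W_i(t)-\tfrac12\{W_k(t)+W_l(t)\}\right|>c/4.$$

This Brownian motion has variance parameter $3/2$ and is independent of $D$. Thus $P(T_{kli})\le P(G>c/2)+2N_2e^{-c^2/48}$, and (d) follows from (a) and Lemma 3.2. ∎

## S2 The event used in Proposition 3.5

Write $s=1-t$, $d=c\sigma$ and $r(t)=c\max(s,\sigma)/16$. Let $\varphi$ be piecewise linear through the values

$$\varphi(0)=0,\qquad\varphi(1-\sigma)=-5d/8,\qquad\varphi(1-\sigma/2)=\varphi(1)=d/8,$$

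and put $f(t)=ct+\varphi(t)$. Then $f\ge0$ and

$$\int_0^1f'^2=c^2+\kappa\left(\frac14+\frac98+\frac{25\sigma}{64(1-\sigma)}\right)\le c^2+2\kappa. \tag{S.2}$$

For distinct main arms $k,l$, let $E_{kl}$ be the event that the following three conditions hold.

**(E1)** On $[0,1]$, $|W_k-f|\le r$ and $|W_l+f|\le r$.

**(E2)** No two of the other main arms cross. Each of them satisfies $|W_i(t)|\le c-cs/4$ on $[0,1]$ and $|W_i(1-\sigma)|<a(1-\sigma)/2$. We call these arms *quiet*.

**(E3)** Every extra arm satisfies $|W_i|\le c/8$ on $[0,1]$. At least one of them, $i_0$, satisfies $|W_{i_0}|\le r$.

On this event $W_k(1)>c$ and $W_l(1)<-c$, while the quiet arms end in $[-c,c]$. So the events $E_{kl}$ are disjoint. Also $|W_k|,|W_l|\le f+r$, and

$$f+r\le\begin{cases}ct+cs/8,&t\le1-\sigma,\\ct+3cs/8,&t\le1-\sigma/2,\\ct+c/8,&t\le1.\end{cases} \tag{S.3}$$

**The null trial makes no error on $E_{kl}$.** For $t\le1-\sigma$, every arm that is not quiet satisfies $|W_i|\le ct+cs/8$. Such an arm is within $c(1+t)$ of every other arm, and two quiet arms do not cross. So there is no rejection up to time $1-\sigma$.

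At the analysis $1-\sigma$,

$$|W_k|,|W_l|\le c(1-\sigma)-9d/16<c(1-\sigma)-d/2=a(1-\sigma)/2.$$

The quiet and extra arms are also within $a(1-\sigma)/2$ of zero, since this quantity is at least $5c/8$. Hence the trial stops by then.

**The trial under $\psi^{(m)}$ makes an error on $E_{kl}$.** Suppose it does not, so that no main arm drops another. Extra arms satisfy $X_i\le c/8$, and main arms are at least $-\max(c-cs/4,\,ct+c/8)$. The difference is at most $b(t)$, so no main arm is ever dropped.

For $t\le1-\sigma/2$, every arm satisfies $X_i\le c-cs/4$, by (S.3). Also $-X_{i_0}\le ct+cs/8$. So arm $i_0$ is not dropped during this period. Moreover,

$$X_k-X_{i_0}\ge2ct+\varphi-2r\ge2ct-cs=c(3t-1).$$

The inequality $\varphi-2r\ge-cs$ holds on $[0,1-\sigma]$ because $\varphi\ge-5cs/8$ and $2r=cs/8$ there. On $[1-\sigma,1-\sigma/2]$ both sides are linear, and it holds at the endpoints. Thus the trial does not stop at any $t\le1-\sigma/2$.

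For $t\ge1-\sigma/2$, we have $X_k-X_l\ge2ct+d/8>a(t)$. The trial therefore reaches the final analysis. There $X_k-X_l>2c=b(1)$, which is an error.

**The probability of the event.** We first show that

$$P(|W|\le r\text{ on }[0,1])\ge\delta/c. \tag{S.4}$$

The process $\hat W(v)=c\{W(1)-W(1-v/c^2)\}$ is a standard Brownian motion on $[0,c^2]$. Since $\kappa\ge1$, the event in (S.4) contains

$$\{|W(1)|\le1/(32c)\}\cap\{|\hat W(v)|\le\max(v,1)/32\text{ for all }v\}.$$

The first event has probability at least $\delta/c$. The second has probability at least a positive absolute constant. Indeed, a Brownian motion stays in $[-1/64,1/64]$ up to any fixed time $V$ with positive probability. For large $V$, it then moves by at most $v/64$ on $[V,v]$, for all $v\ge V$, with probability at least $1/2$. Now (GC) gives (S.4).

By (CM), (S.2) and (S.4), condition (E1) has probability at least $\delta c^{-2}e^{-c^2-2\kappa}$. Since $m\le c$, condition (E3) has probability at least

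$$1-(1-\delta/c)^m-2me^{-c^2/128}\ge\delta m/(4c).$$

For (E2), the line-crossing formula gives

$$P\Big(\sup_{t\le1}\{W(t)-ct/4\}>3c/4\Big)=\bar\Phi(c)+e^{-3c^2/8}\bar\Phi(c/2)\le C\bar\Phi(c).$$

Also $\bar\Phi(c\,\iota(1-\sigma))\le C\bar\Phi(c)e^\kappa$, because $\iota(1-\sigma)^2\ge1-2\sigma\ge1/2$. The constraints in (E2) are symmetric and convex. By (GC), they hold with probability at least

$$(1-N_K)\{1-C\bar\Phi(c)\}^K\{1-2\bar\Phi(c\,\iota(1-\sigma))\}^K\ge(1-N_K)\exp(-C\lambda e^\kappa).$$

Conditions (E1)–(E3) concern disjoint sets of arms, so they are independent. Summing over the $(K-m)(K-m-1)\ge\delta K^2$ ordered pairs gives probability at least $\Pi Q$, with $Q$ as in (3.6).

**The case $m=1$ and $K\le e^{c^2/100}$.** Subtracting the same function $xt$ from every path changes neither trial. So we may impose $E_{kl}$ on the paths $W_i(t)-xt$, for each multiple $x$ of $d/4$ in $[0,1]$. There are at least $4c/\kappa$ such values. They give disjoint events, since the extra arm must end within $d/16$ of $x$.

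For each $x$, condition (E2) holds if all the quiet arms satisfy $|W_i|\le c/4-1$ on $[0,1]$. This has probability at least $1-2Ke^{-(c/4-1)^2/2}\ge1/2$.

Conditions (E1) and (E3) require three paths to stay within $r$ of $f+xt$, $-f+xt$ and $xt$. The integrals of the squared derivatives of these three functions sum to $2\int f'^2+3x^2$. By (CM), the three requirements hold with probability at least $\delta c^{-3}e^{-c^2-2\kappa}$.

Summing over $x$, $k$ and $l$ gives at least $\delta\Pi c^{-2}e^{-2\kappa}/\kappa$, which proves (3.7). ∎

## S3 Proof of Lemma 3.7

Recall from Lemma 3.2 that $\lambda\le C$, $\Pi\le Cc^2$ and $c^2\sim2\ell$.

**Crossings in a short window.** Fix $\theta\in[1/2,1)$. We claim that, for $0<t\le1$,

$$P\{\text{some pair crosses at an analysis in }(t-c^{-2},t]\}\le C_\theta\lambda^{2\theta}e^{-c^2(1-t)^2/32}. \tag{S.5}$$

We may assume that the window contains an analysis. Let $M$ and $M'$ be the maxima of $W_k(t_j)/\sqrt t$ and $-W_k(t_j)/\sqrt t$ over all arms and all $t_j\le t$. A crossing in the window implies $M+M'>2x$, where $x=\beta(t)(c-1/c)$.

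Let $h$ be the hazard rate of the normal distribution at $x$, and put $\Lambda=2K\bar\Phi(x)$. The reflection principle and the log-concavity of $\bar\Phi$ give

$$P(M>x+y)\le2K\bar\Phi(x+y)\le\Lambda e^{-hy}\qquad\text{for all real }y.$$

It follows that $Ee^{\theta h(M-x)}\le\Lambda^\theta/(1-\theta)$, and likewise for $M'$.

As functions of the independent increments, $M$ is increasing and $M'$ is decreasing. By Harris's inequality, the two exponentials are negatively correlated. Markov's inequality now gives

$$P(M+M'>2x)\le\Lambda^{2\theta}/(1-\theta)^2.$$

Finally, $\beta(t)^2\ge1+(1-t)^2/4$ gives $\Lambda\le C\lambda e^{-c^2(1-t)^2/32}$. This proves (S.5).

Summing (S.5) over $t=1,\,1-c^{-2},\,1-2c^{-2},\dots$ gives $\alpha\le N_K\le C_\theta c\lambda^{2\theta}$. As $\theta$ can be arbitrarily close to 1, we obtain $\lambda\ge\ell^{-1/4-o(1)}$.

**Early crossings.** Suppose a pair crosses at an analysis no later than $T<1$, but the null trial makes no error. Then that pair has a critical analysis before $T$, so its value of $G$ exceeds $2c(1-T)$. By Lemma 3.3(a) and a union bound,

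$$P\{\text{some pair crosses by }T,\text{ and there is no error}\}\le Cc\,e^{-c^2(1-T)/8}. \tag{S.6}$$

**The upper bound on $\lambda$.** Let $J\ge\ell/\log\ell$. Suppose that $\lambda\ge\ell^{-1/4+\varepsilon}$ along a sequence of designs with $K\to\infty$, for some fixed $\varepsilon>0$.

Put $w=(\log\ell)^2/\ell\ge1/J$. Choose analyses $r_1,\dots,r_n$ in $[1-2/c,1-1/c]$ that are at least $w$ apart, with $n\ge\delta/(cw)$. Then $n\lambda^2\to\infty$.

Take two disjoint sets of $\lfloor K/2\rfloor$ arms. Let $U_i$ count the arms in the first set that are above $b(r_i)/2$ at time $r_i$. Let $V_i$ count those in the second set that are below $-b(r_i)/2$. Their common mean $\nu_i$ is of order $\lambda$, because $c^2\{\beta(r_i)^2-1\}$ is bounded.

We have $EU_i^2\le\nu_i+\nu_i^2\le C\nu_i$. For $i\ne i'$, (S.1) gives

$$EU_iU_{i'}\le\nu_i\nu_{i'}+\lambda e^{-c^2w/8}=(1+o(1))\nu_i\nu_{i'}.$$

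The $V_i$ are an independent copy of the $U_i$. So $Z=\sum U_iV_i$ satisfies

$$EZ\asymp n\lambda^2\to\infty,\qquad EZ^2\le C\,EZ+(1+o(1))(EZ)^2.$$

Hence $P(Z>0)\to1$. If $Z>0$, some pair crosses by time $1-1/c$. Then (S.6) gives $B_K\to1$, contradicting $B_K=\alpha$. Therefore $\lambda\le\ell^{-1/4+o(1)}$.

**The bound on $N_K-\alpha$.** Take $T=1-16c^{-2}\log\ell$ in (S.6), and cover $(T,1]$ by $O(\log\ell)$ windows as in (S.5). This gives

$$N_K-B_K\le Cc\,\ell^{-2}+C_\theta\lambda^{2\theta}\log\ell.$$

Since $\lambda\le\ell^{-1/4+o(1)}$ and $\theta$ can be arbitrarily close to 1, we conclude that $N_K-\alpha\le\ell^{-1/2+o(1)}$. ∎
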